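\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\calT{\mathcal T}
\def\PD{\Delta}

\begin{document}

\title[Non-peripheral ideal decompositions]{Non-peripheral ideal decompositions
of knots with essential state surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagram of a hyperbolic knot and a base point on it determine the ideal
triangulations used in work on the Volume Conjecture. Their gluing equations
recover the hyperbolic structure when no edge is peripheral, which is known for
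reduced alternating diagrams. We prove it, at every base point, for two larger
classes. The first consists of the diagrams with a prime homogeneous state, and
contains all reduced closed homogeneous braids, in particular the positive ones.
The second consists of the diagrams with essential checkerboard surfaces that
admit no wave move, and there the absence of waves is also necessary. For three
of the four families of edges we obtain the same criterion as soon as one state
is essential, so these families are non-peripheral in every reduced semi-adequate
diagram. An example shows that the fourth family need not be. The proofs replace
small cancellation theory by the tree dual to a state surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: the Volume Conjecture}

The Volume Conjecture \cite{K,MM} predicts that the Kashaev invariants of a
hyperbolic knot grow exponentially, at a rate given by its volume. In the approach
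of D.~Thurston and Yokota \cite{Th,Yo}, one cuts a diagram open at a base point and
writes the invariant as a state sum. The saddle point equations of this sum are the
gluing equations of an ideal triangulation built from the same data. The method
needs a solution that describes the complete hyperbolic structure. Such a solution
exists when no edge is \emph{peripheral}, that is, homotopic relative to its ends
into the boundary of the knot exterior \cite[Lem.~2.2]{Ti}.

For reduced alternating diagrams this was proved by
Garoufalidis--Moffatt--Thurston \cite{GMT} and, including links, by Sakuma--Yokota
\cite{SY}. Both proofs rest on the non-positive curvature of the Dehn complex,
which fails for every non-alternating diagram. For general diagrams,
McPhail-Snyder \cite{MS} studied the decomposition before the diagram is cut open.
There only the edges at the crossings matter, and he calls a diagram
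\emph{arc-faithful} when the over- and under-meridians at each crossing differ.
Hang \cite{Ha} recently showed that a braid word for any hyperbolic knot can be
lengthened to an arc-faithful one. Here we keep the given diagram, and we treat all
the edges that arise after cutting it open.

\subsection{Non-peripheral ideal triangulations beyond alternating knots}

We consider the four decompositions attached to a diagram $\PD\subset S^2$ in
\cite{GMT}. The decomposition $\calT_{2B}(\PD)$ has one ball on each side of $S^2$.
The decomposition $\calT^\circ_O(\PD)$ has an octahedron at each crossing and two
extra vertices, one above and one below $S^2$. Its subdivisions
$\calT^\circ_{4T}(\PD)$ and $\calT^\circ_{5T}(\PD)$ have four and five tetrahedra
per crossing.

Drag the extra vertices vertically to a base point $x_0$ on an edge of $\PD$. Every
edge of the decomposition becomes an arc with both ends on the knot. A few of these
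arcs, listed in Section~\ref{sub.arcs}, are visibly peripheral and get collapsed.
We call the decomposition \emph{non-peripheral at $x_0$} if no other edge is
peripheral. When the edge through $x_0$ is alternating, the collapse of
$\calT^\circ_{4T}(\PD)$ is the \emph{Thurston--Yokota triangulation} of the knot
complement; see \cite[Sec.~3]{GY}.

A \emph{state} $\sigma$ chooses a smoothing, of type $A$ or $B$, at each crossing.
The smoothed diagram is a union of \emph{circles}, and each crossing is recorded by
a \emph{segment} with two \emph{feet} on the circles. The components of the
complement of the circles in $S^2$ are the \emph{zones}. For a zone $v$, let
$\Gamma_v$ be the plane graph whose vertices are the circles bounding $v$ and whose
edges are the segments in $v$. A zone is \emph{empty} if it contains no segment.

\begin{definition}
(a) A state is \emph{prime homogeneous} if, for each non-empty zone $v$, the graph
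$\Gamma_v$ has at least two edges, no loop and no cut vertex, and all its segments
have the same type.

(b) A \emph{wave} is a subarc of the link that runs through at least one crossing,
is over at all of its crossings or under at all of them, and whose first and last
edges border a common region of $\PD$.
\end{definition}

Thus a prime homogeneous state places a prime reduced alternating diagram in each
non-empty zone. A wave can be rerouted through the common region with no crossings
(compare \cite{HO}), so a diagram of minimal crossing number has none.

\begin{theorem}\label{thm.main}
Let $\PD$ be a diagram of a hyperbolic knot.
\begin{enumerate}
\item[(a)] If $\PD$ has a prime homogeneous state, then $\calT_{2B}(\PD)$,
$\calT^\circ_O(\PD)$, $\calT^\circ_{4T}(\PD)$ and $\calT^\circ_{5T}(\PD)$ are
non-peripheral at every base point.
\item[(b)] If both checkerboard surfaces of $\PD$ are $\pi_1$-injective, then the
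same conclusion holds if and only if $\PD$ has no wave.
\end{enumerate}
Whenever the conclusion holds, the gluing equations of the Thurston--Yokota
triangulation have a solution giving the complete hyperbolic structure.
\end{theorem}

A checkerboard state of a prime reduced alternating diagram is prime homogeneous,
so (a) contains the main theorem of \cite{GMT}. The Seifert state of a closed braid
is prime homogeneous if each generator occurs at least twice and always with the
same sign. So (a) also covers all reduced closed homogeneous braids, with any number
of strands, and in particular all reduced closed positive braids.

\subsection{Essential states and four families of arcs}\label{sub.arcs}

An \emph{over-arc} is the part of a diagram between consecutive undercrossings, and
an \emph{under-arc} is the part between consecutive overcrossings. The following
arcs are those of \cite{GMT}, up to sliding their ends along the knot.

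\begin{definition}
Let $x_0$ lie on the edge $e$ of a link diagram.
\begin{enumerate}
\item A \emph{Wirtinger arc} runs above $S^2$ from $x_0$ to an over-arc not
containing $e$, or below $S^2$ from $x_0$ to an under-arc not containing $e$.
\item A \emph{Wirtinger loop} follows a Wirtinger arc, goes once around the meridian
at its end, and comes back the same way.
\item A \emph{Dehn arc} leaves $x_0$ above $S^2$, descends through a region not
bordering $e$, and comes back to $x_0$ below $S^2$.
\item A \emph{short arc} joins the two strands at a crossing vertically.
\end{enumerate}
\end{definition}

These account for all edges of the four decompositions except the collapsed ones.
The latter are the two vertical segments to $x_0$, the arcs through the two regions
bordering $e$, and the meridians of the over-arc and under-arc containing $e$.

The \emph{state surface} $F$ of $\sigma$ consists of disjoint discs below $S^2$
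bounded by the circles, called \emph{caps}, and a half-twisted \emph{band} for each
segment. We call $\sigma$ \emph{essential} if both $F$ and its analogue with caps
above $S^2$ are $\pi_1$-injective in the link exterior. For example, the Seifert
state of a knot diagram is essential when Seifert's algorithm gives a surface of
minimal genus.

\begin{theorem}\label{thm.arcs}
Let $\PD$ be a diagram of a hyperbolic link $L$, with an essential state $\sigma$.
\begin{enumerate}
\item[(a)] The Wirtinger arcs at all base points are non-peripheral if and only if
$\PD$ has no wave. In that case all Wirtinger loops and short arcs are
non-peripheral too.
\item[(b)] Suppose that $\PD$ has no wave, and that the undercrossings along the
component through $x_0$ are not all consecutive. Then the Dehn arcs through regions
in the two zones adjacent to $x_0$ are non-peripheral.
\item[(c)] If $L$ is a knot and $\sigma$ is prime homogeneous, then all Dehn arcs
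are non-peripheral.
\end{enumerate}
\end{theorem}

The condition on undercrossings in (b) holds for every non-trivial knot.

The \emph{state graph} is the union of the graphs $\Gamma_v$. Following \cite{Oz},
a state is \emph{adequate} if this graph has no loop, and \emph{homogeneous} if the
segments in each of its blocks have a single type. Semi-adequate, positive and
homogeneous diagrams all have a state with both properties. Such a state is
essential (Theorem~\ref{thm.oz}), and it excludes waves if the diagram is reduced
(Lemma~\ref{lem.nowave}). This gives the following.

\begin{corollary}\label{cor}
Let $\PD$ be a diagram of a hyperbolic link. Suppose that $\PD$ is reduced and has
an adequate homogeneous state, or that it has minimal crossing number and an
essential state. Then all Wirtinger arcs, Wirtinger loops and short arcs are
non-peripheral. In particular $\PD$ is arc-faithful.
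\end{corollary}

Theorem~\ref{thm.main} follows from Theorem~\ref{thm.arcs}. For part (a), a prime
homogeneous state is adequate and homogeneous and its diagram is reduced, so
Corollary~\ref{cor} and Theorem~\ref{thm.arcs}(c) cover all four families. For part
(b), the two checkerboard states are essential. Each has a single non-empty zone,
which contains all the regions of one colour and is adjacent to $x_0$. So
Theorem~\ref{thm.arcs}(b) reaches every Dehn arc. The assertion about gluing
equations then follows from \cite[Lem.~2.2]{Ti}.

Corollary~\ref{cor} does not extend to Dehn arcs: Section~\ref{sub.example} gives a
reduced positive diagram of a hyperbolic knot with a peripheral Dehn arc. That
diagram is not minimal. We do not know whether Theorem~\ref{thm.main} extends to all
minimal diagrams, or even to all adequate ones.

We use the decomposition of a state surface complement due to
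Futer--Kalfagianni--Purcell \cite[Ch.~2--3]{FKP}. Our collars are essentially their
tentacles, and Lemma~\ref{lem.collar} is a version of their primeness theorem. That
essential spanning surfaces control the short arcs was already used in \cite{TT}.
The main new step is in Section~\ref{sub.position}. We project a supposedly
peripheral Dehn arc to the knot, and show that the projection can move through each
crossing in only one direction.

\section{State surfaces and their trees}

Throughout, $L$ is a hyperbolic link with exterior $E$. Its diagram $\PD$ is then
connected, and every component has both overcrossings and undercrossings.

\subsection{States and waves}

The edges of $\PD$ correspond to the arcs of the circles between consecutive feet.
Its regions correspond to the components of the complement of the circles and
segments. Each graph $\Gamma_v$ is connected, so an empty zone is a single region.
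Each block of the state graph lies in one zone. The zones are the vertices of the
\emph{zone tree}, whose edges are the circles. If a circle $C$ bounds a zone $v$,
then \emph{beyond $C$} means on the side of $C$ away from $v$.

Each crossing gives two \emph{passages} of the link, one over and one under. We use
two local facts.
\begin{enumerate}
\item[(L1)] A passage moves from one foot of its segment to the other, and from one
side of the segment to the other. Of two edges meeting at a corner of a region, one
is over at that crossing and one is under.
\item[(L2)] If an arc of a circle in the boundary of a region joins two segments of
the same type, both on that region's side, then the link is over at exactly one end
of the arc.
\end{enumerate}

\emph{Turning the diagram over} means rotating $S^3$ so as to exchange the two sides
of $S^2$. This exchanges over-arcs with under-arcs and reverses Dehn arcs. It
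preserves all of our hypotheses. The main theorem of \cite{Oz}, applied before and
after turning over, gives the following.

\begin{theorem}[Ozawa]\label{thm.oz}
An adequate homogeneous state of a connected diagram is essential.
\end{theorem}

\begin{lemma}\label{lem.nowave}
A reduced diagram with an adequate homogeneous state has no wave.
\end{lemma}

\begin{proof}
After turning over, it suffices to consider edges $e_0,\dots,e_m$, $m\ge1$, joined
by overpassages through crossings $c_1,\dots,c_m$. By (L2), consecutive crossings
lie in different blocks. Let $\beta$ be the block of $c_1$, and let $C_0,C_1$ be the
circles containing $e_0,e_1$. The blocks and circles form a tree, so once the path
leaves $C_1$ it never returns to $\beta$.

The circles and segments of $\beta$ cut $S^2$ into the faces of $\beta$ and one disc
behind each circle. For $i=0,1$, the edge $e_i$ lies between the disc behind $C_i$
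and a face $w_i$. The faces $w_0,w_1$ are on opposite sides of $c_1$ by (L1). They
are different because the diagram is reduced, so that $\beta$ is not a single edge.
The rest of the path stays in $w_1$ or in the disc behind $C_1$. Hence no region
borders both $e_0$ and $e_m$.
\end{proof}

\subsection{Walls, chambers and balls}

Let $\sigma$ be essential, and let $N$ be $E$ cut open along $F$. In the universal
cover of $E$, we call the lifts of $F$ \emph{walls} and the pieces into which they
cut it \emph{chambers}. We call the boundary components \emph{cusp planes}. Walls
and chambers are universal covers of $F$ and $N$, and the chambers are the vertices
of a tree whose edges are the walls. An arc in $E$ is peripheral exactly when both
ends of a lift lie on the same cusp plane.

The walls meet a cusp plane in parallel \emph{lines}, which cut it into
\emph{strips}. The meridian permutes the strips of a plane transitively.

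\begin{lemma}\label{lem.cusp}
A cusp plane meets each wall in at most one line, and each chamber in at most one
strip. The chambers that it meets form a geodesic in the tree of chambers.
\end{lemma}

\begin{proof}
A hyperbolic link does not bound a disc, annulus or M\"obius band, so $\chi(F)<0$.
There is a non-trivial deck transformation that preserves every line in the given
plane, and hence every wall meeting the plane. In the universal cover of a compact
surface with $\chi<0$, a non-trivial deck transformation preserves at most one
boundary line. So the lines lie in distinct walls, and the strips trace a path
without backtracking in the tree.
\end{proof}

Each region in a non-empty zone, pushed slightly below $S^2$, is a properly embedded
disc in $N$. We call it a \emph{white disc}. The white discs cut $N$ into one
\emph{upper ball} and a \emph{lower ball} for each non-empty zone. (The cap under an
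empty zone is pushed up into $S^2$.) Hence every chamber is a union of lifted balls,
glued along lifted white discs in the pattern of a tree $T$.

Cutting a boundary torus along $F$ gives an annulus. Along the edges of $\PD$ and at
overpassages this annulus lies on the upper ball. At an underpassage $u$ in a zone
$v$ it has to go beneath the band. It descends through the region $W_u\subset v$
bordering the incoming edge, crosses the lower ball of $v$, and rises through the
region $W'_u\subset v$ bordering the outgoing edge. A strip is therefore a chain of
\emph{rectangles}, one in an upper ball for each over-arc and one in a lower ball
for each underpassage. This chain defines a walk in $T$.

Call consecutive underpassages $u,u'$ \emph{linked} if $W'_u=W_{u'}$. A \emph{run}
is a maximal string of linked underpassages.

\begin{lemma}\label{lem.walk}
Suppose that $\PD$ has no wave. Then no overpassage occurs within a run, and
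different over-arc rectangles of a strip lie in different balls. The closed walk of
a component with $r$ runs has cyclically reduced length $2r$.
\end{lemma}

\begin{proof}
The over-arc between linked underpassages starts and ends on a common region. It is
not a wave, so it has no overpassage. In particular runs are finite. The part of a
run from $u$ to $u'$ gives a walk that reduces to the two steps $W_u,W'_{u'}$. These
regions are different, since otherwise that part of the run is a wave. By
definition there is no cancellation between successive runs. So every non-empty
string of underpassages reduces to a non-empty path in $T$, and every complete run
contributes two steps.
\end{proof}

\subsection{Collars}

In this subsection and the next, $\sigma$ is prime homogeneous. By
Lemma~\ref{lem.nowave} there are no waves. By (L2) no underpassages are linked, so
each strip traces a geodesic in $T$.

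The band of a segment in a zone $v$, joining circles $X$ and $Y$, has two sides.
Because of the half twist, one side continues the side of the cap of $X$ facing $v$
to the side of the cap of $Y$ facing away from $v$. The other side does the same
with $X$ and $Y$ exchanged.

Let $W$ be a region in a non-empty zone $v$, bordering a circle $C$. Since
$\Gamma_v$ is $2$-connected, $C\cap\partial W$ is a single arc, and the two regions
beside any segment are different. By (L2) the link is over at exactly one end of
$C\cap\partial W$. We call the segment at that end the \emph{stem} of $(C,W)$. The
white disc $W$ meets the sides of $F$ in one arc $\gamma(C,W)$ for each such $C$.
This arc starts on the understrand at the other end and runs in the cap just below
$C\cap\partial W$. It then crosses the band of the stem and stops on its understrand.

These arcs cut the sides of $F$ into \emph{shaded faces}, which are as follows.
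\begin{itemize}
\item The lower ball of $v$ has one shaded face for each circle $C$ bounding $v$.
Apart from thin pieces of bands, it is the part of the cap of $C$ facing $v$ and
lying below the arcs $\gamma(C,W)$.
\item The part above $\gamma(C,W)$ is the \emph{collar} $t(C,W)$. If $W$ is an empty
zone, we let $t(C,W)$ be the whole side of the cap facing $W$, and call it a
\emph{root}. All collars lie on the upper ball.
\item A collar that is not a root is joined along its stem to its \emph{parent}.
This is the collar on the other circle of the stem, on the side away from $v$, whose
arc contains the foot of the stem. The shaded faces of the upper ball are the unions
of collars connected by these links.
\end{itemize}
So the links at $t(C,W)$ are its stem, which leads to its parent, and the segments
on the other side of $C$ with a foot inside $C\cap\partial W$, which lead to its
children. We count a collar among its own descendants.

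\begin{lemma}\label{lem.collar}
\begin{enumerate}
\item[(a)] The zones of a collar and of its successive ancestors form a geodesic in
the zone tree. This geodesic stays on the side of $C$ containing $W$ when the collar
is $t(C,W)$. Each upper shaded face is a tree of collars with one root.
\item[(b)] If $t(C,W)$ and $t(C',W)$ have parents on the same circle, then $C=C'$.
\item[(c)] A wall meets each ball of an adjacent chamber in at most one shaded face,
and the balls that it meets form a subtree of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The parent of $t(C,W)$ lies on a circle $X\ne C$, in the zone beyond $X$. So the
sequence of zones never backtracks, and it ends at a root.

(b) Let $X$ be that circle. Both stems are at ends of the single arc
$X\cap\partial W$. By (L1) the link along this arc is under at both stems. By (L2)
it is under at only one end, so the stems coincide and $C=C'$.

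(c) Each shaded face meets each white disc in at most one arc. For lower faces this
holds because $C\cap\partial W$ is connected. For an upper face, (a) shows that all
its collars along $W$ have parents on the same circle, the one leading towards the
root, so (b) applies. The adjacency graph of the shaded faces on one side of a wall
is connected, and we have shown that its map to $T$ is locally injective. It is
therefore an embedding.
\end{proof}

\subsection{The position of a cap}\label{sub.position}

Fix a cusp plane $\Pi$. It belongs to a component of $L$, and we number the edges of
the universal cover of that component consecutively by $\Z$. Consecutive integers
are separated by a passage.

Let a wall $Q$ meet $\Pi$ in the line $\ell$. The caps and bands of $Q$ form a tree.
The line $\ell$ visits one cap for each edge and one band for each passage. It is a
geodesic in this tree, because every circle has at least two feet. For a cap $D$ of
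$Q$, define its \emph{position} $p(D)\in\Z$ to be the number of the edge at which
$\ell$ visits the cap nearest to $D$. The position of a collar is that of its cap.

Orient the meridian, so that each strip of $\Pi$ has a \emph{first} and a
\emph{second} line. At a passage in a zone $v$, these two lines follow the two sides
of the band. Name the circles of the crossing $X$ and $Y$ so that the first line
follows the side that continues the side of the cap of $X$ facing $v$. The strips
are translates of each other under the meridian, so this naming depends only on the
passage.

\begin{definition}
An underpassage is \emph{directed} from its edge on $X$ to its edge on $Y$. An
overpassage is directed from its edge on $Y$ to its edge on $X$. A move from one
integer to another is \emph{legal} if it crosses every passage in between in its
direction.
\end{definition}

\begin{lemma}\label{lem.upper}
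Let a strip $A$ of $\Pi$ cross an upper ball along the over-arc $a$. Let $\Phi$ and
$\Phi'$ be the shaded faces of that ball along the first and second lines of $A$.
Let $t=t(C,W)\subset\Phi$ and $t'=t(C',W')\subset\Phi'$. Suppose that $W=W'$, or
that $C$ separates $W$ from $C'$.
\begin{enumerate}
\item[(a)] The move from $p(t)$ to $p(t')$ is legal and crosses at most two
underpassages. It crosses at most one if $t'$ runs along an edge of $a$.
\item[(b)] If it crosses two, and $W=W'$ is a white disc not crossed by $A$, then it
also crosses overpassages in three different zones.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree of collars of $\Phi$ embeds in the tree of caps and bands of its wall. Call
its intersection with the first line the \emph{spine} of $\Phi$. The position of a
collar of $\Phi$ is that of the nearest collar in the spine. The same holds for
$\Phi'$ and the second line.

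Each spine contains one collar along each edge of $a$, and these are linked through
the overpassages of $a$. Consider an end of $a$, at an underpassage $u$ in a zone
$v$. Let $W_1\subset v$ be the region bordering the last edge. Of the two collars
along this edge, the one in $v$ has no link through $u$. The other has a child
through $u$, namely the collar along $W_1$ on the other circle of $u$. We call this
child an \emph{extra collar}. The spine stops there, because after $u$ the line runs
along the region on the other side of $u$. So at each end of $a$ exactly one of the
two spines has an extra collar, and the spines contain nothing else.

It follows that the move crosses an underpassage at its start only if $t$ descends
from an extra collar of $\Phi$. It crosses one at its finish only if $t'$ descends
from an extra collar of $\Phi'$. All other passages crossed are overpassages of $a$.
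An extra collar of $\Phi$ lies on the circle $X$ of its underpassage, and one of
$\Phi'$ lies on the circle $Y$. In both cases the underpassage is crossed from $X$
to $Y$, as required.

Now suppose that an overpassage, in a zone $v$, is crossed from $X$ to $Y$. At this
overpassage the child in $\Phi$ is $t(X,W_X)$ and the child in $\Phi'$ is
$t(Y,W_Y)$, where $W_X\neq W_Y$ are the regions beside the segment. Then $t$
descends from the first and $t'$ from the second. By Lemma~\ref{lem.collar}(a), the
proper descendants of these two collars lie beyond $X$ and beyond $Y$ respectively.
Hence $W\ne W'$. Moreover $W$ lies on the side of $C$ containing $v$, and so does
$C'$. This contradicts the hypothesis and proves (a).

For (b), let $u,u'$ be the two underpassages. The strip crosses the white discs
along the extra collars, so $t$ and $t'$ are proper descendants of extra collars.
The geodesic in the zone tree from the root of $\Phi$ to the zone of $W$ therefore
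crosses the circle containing one end edge of $a$, then visits the zone of $u$, and
only later reaches the zone of $W$. The same holds for $\Phi'$, the other end edge
and $u'$. Since $\Phi\ne\Phi'$ by Lemma~\ref{lem.cusp}, we have $t\ne t'$. By
Lemma~\ref{lem.collar}(b) the two geodesics arrive through different circles, so
their union is a geodesic. Thus three different zones lie between the circles
containing the end edges of $a$. The over-arc $a$ must pass over a segment in each
of them, and the move crosses all of $a$.
\end{proof}

\begin{lemma}\label{lem.lower}
Let $A$ be a strip of $\Pi$, with first and second lines in the walls $Q$ and $Q'$.
Let $D\subset Q$ and $D'\subset Q'$ be caps that carry shaded faces of the same
lower ball $B$ in the chamber of $A$. Then the move from $p(D)$ to $p(D')$ is legal
and crosses at most two underpassages. If it crosses two, it also crosses
overpassages in three different zones.
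\end{lemma}

\begin{proof}
Suppose first that $A$ meets $B$. By Lemma~\ref{lem.collar}(c), the faces on the two
sides of its rectangle are those on $D$ and $D'$. So the move crosses just that
underpassage, from $X$ to $Y$.

Otherwise, let $B'$ be the ball nearest to $B$ in $T$ that meets $A$. Let $W$ be the
white disc through which the geodesic from $B$ enters $B'$. Then $A$ does not cross
$W$. By Lemma~\ref{lem.collar}(c), the walls $Q$ and $Q'$ meet $W$ in arcs
$\gamma(C,W)$ and $\gamma(C',W)$. Let $D_W$ and $D'_W$ be the caps along which these
arcs run.

We claim that $p(D)=p(D_W)$. The arc $\gamma(C,W)$ lies in $D_W$ and one adjacent
band. In $Q$ it separates the shaded face on $D$ from the first line of $A$. If
$D\neq D_W$, delete the first band on the path from $D_W$ to $D$. The component
containing $D$ misses $\gamma(C,W)$, so it misses the line. This proves the claim,
and likewise $p(D')=p(D'_W)$.

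If $B'$ is a lower ball, then $D_W$ and $D'_W$ carry shaded faces of $B'$, and the
first paragraph applies. If $B'$ is an upper ball, apply Lemma~\ref{lem.upper} to
$t(C,W)$ and $t(C',W)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.arcs}}

We take the four families in turn.

\smallskip\noindent{\bf Wirtinger arcs.}
Suppose that $\PD$ has no wave. After turning over, we may assume that the arc runs
above $S^2$. A lift then joins two different over-arc rectangles of one upper ball.
They lie in different strips by Lemma~\ref{lem.walk}, and hence in different cusp
planes by Lemma~\ref{lem.cusp}.

Conversely, suppose that there is a wave from $e$ to $e'$. We may assume that it is
under at its crossings. It can be pushed, through the space below $S^2$, to an arc
in the common region. So the arc from $e$ to $e'$ above $S^2$ is peripheral. It is
a Wirtinger arc, because $e$ and $e'$ lie in different over-arcs. Indeed, otherwise
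the wave would contain every underpassage of its component, and rerouting it would
show that $L$ is split or trivial.

From now on $\PD$ has no wave. In part (c) this follows from Lemma~\ref{lem.nowave}.

\smallskip\noindent{\bf Wirtinger loops.}
A lift of the underlying Wirtinger arc joins cusp planes $\Pi\neq\Pi'$. The loop
corresponds to a non-trivial parabolic element preserving $\Pi'$. A parabolic has
only one fixed point at infinity, so it does not preserve $\Pi$.

\smallskip\noindent{\bf Short arcs.}
Slide the lower end of the short arc at a crossing $c$ along the understrand. We
obtain an arc above $S^2$ from the over-arc $a$ passing over $c$ to an over-arc $a'$
ending at $c$. If $a=a'$, then the part of $a$ that passes over $c$ and continues to
this end is a wave, since its first and last edges meet at a corner. So $a\ne a'$,
and we have a Wirtinger arc for a base point on $a$. This completes part (a).

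\smallskip\noindent{\bf Dehn arcs in an adjacent zone.}
Let the Dehn arc pass through $R$, and let $R_0\ne R$ be the region bordering $e$ in
the same zone. The arc is homotopic to a loop $g$ in $N$, based in the rectangle
containing $x_0$, which descends through $R$ and rises through $R_0$. Its walk is
cyclically reduced of length $2$.

If the arc is peripheral, both ends of its lift lie in one strip, by
Lemma~\ref{lem.cusp}. Then $g$ is the $k$th power of the closed walk of the
component, for some $k\neq0$. Lemma~\ref{lem.walk} gives $2=2r|k|$. So there is only
one run, and all the undercrossings of the component are consecutive. This proves
part (b).

\smallskip\noindent{\bf The remaining Dehn arcs.}
Now $L$ is a knot, $\sigma$ is prime homogeneous, and $\PD$ has $n$ crossings.
Suppose that the Dehn arc through $R$ is peripheral. Let $C_0$ be the circle
containing $e$, and let $C_1,\dots,C_d$ be the other circles separating $e$ from
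$R$, in order. By part (b), $d\ge1$. For $0\le i<d$, let $v_i$ be the zone between
$C_i$ and $C_{i+1}$. Let $R_0\subset v_0$ and $R_{-1}$ be the regions bordering $e$.
After turning over if necessary, one of the following holds:
\begin{enumerate}
\item[(i)] $e$ is under at a segment of $v_0$;
\item[(ii)] neither end of $e$ is at a segment of $v_0$.
\end{enumerate}

Traverse the Dehn arc starting with its lower half, and lift it. We may take the
lift to start on the boundary of a cap $D_0$ of $C_0$, and to cross caps
$D_1,\dots,D_d$ of $C_1,\dots,C_d$ once each. Between $D_i$ and $D_{i+1}$ it stays
in a lower ball. It then rises through $R$ into an upper ball, whose collar
$t(C_d,R)$ lies on $D_d$, and ends on the rectangle containing $e$. Both ends lie on
one cusp plane $\Pi$.

Let $Q_i$ be the wall containing $D_i$. By Lemma~\ref{lem.collar}(c),
$Q_i\ne Q_{i+1}$. So the chambers visited by the lift form a geodesic. Since $\Pi$
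meets the first and the last of them, it meets them all, in consecutive strips
$A_0,\dots,A_d$. Orient the meridian so that the first line of $A_i$ lies in $Q_i$,
and number the edges so that $p(D_0)=0$. Let $D_{d+1}$ be the cap visited by the
second line of $A_d$ at the final edge of the lift. This edge covers $e$, so
$p(D_{d+1})=2nk$ for some $k\in\Z$. Consider the $d+1$ moves
\begin{equation}\label{eq.moves}
0=p(D_0)\to p(D_1)\to\dots\to p(D_d)\to p(D_{d+1})=2nk .
\end{equation}
The first $d$ are legal by Lemma~\ref{lem.lower}. The last is legal by
Lemma~\ref{lem.upper}, applied to $t(C_d,R)$ and a collar along $e$, because $C_d$
separates $R$ from $C_0$. It crosses at most one underpassage.

The first move is not stationary. In case (i), $A_0$ meets the lower ball between
$D_0$ and $D_1$, so $p(D_1)=\pm1$. In case (ii), consider the upper ball adjacent to
that lower ball across $R_0$. It contains the rectangle of $A_0$ along $e$, with
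$t(C_0,R_0)$ on the first line and $t(C_0,R_{-1})$ on the second. By
Lemma~\ref{lem.collar}(c), the shaded face containing $t(C_0,R_{-1})$ also contains
$t(C_1,R_0)$, which lies on $D_1$. By (ii), the edge $e$ is all of
$C_0\cap\partial R_{-1}$. So the only link at $t(C_0,R_{-1})$ is its stem, which is
an overpassage at an end of $e$. The path to $t(C_1,R_0)$ therefore starts along the
spine, and $p(D_1)\ne0$.

A sequence of legal moves cannot turn round, as it would cross one passage in both
directions. Hence $k\ne0$, and \eqref{eq.moves} crosses exactly $n|k|$ underpassages
and $n|k|$ overpassages. Let $s$ be the number of moves that cross two
underpassages. By Lemma~\ref{lem.lower},
\[
n|k|\le d+1+s \qquad\text{and}\qquad 3s\le n|k| .
\]
Each of $v_0,\dots,v_{d-1}$ contains at least two segments, so $n\ge2d$.

If $s=0$, then $2d\le n\le d+1$. This gives $n\le2$, which is impossible for a
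hyperbolic knot. If $s>0$, there are at least three non-empty zones, and so
\[
6\le n\le\tfrac32(d+1)\le\tfrac32\left(\tfrac n2+1\right).
\]
This forces $n=6$ and $d=3$. Each of $v_0,v_1,v_2$ then contains exactly two
segments and is bounded by two circles. So $\PD$ is a closed $4$-braid with six
crossings. Its permutation is even, hence not a $4$-cycle, and $L$ is not a knot.
This contradiction proves part (c). \qed

\begin{remark}
In part (c), the hypothesis that $L$ is a knot enters only through part (b) and the
final count. For a link, the argument shows that a peripheral Dehn arc with $d\ge1$
forces the component through $x_0$ to have at most $2d+1$ undercrossings. Some
restriction is needed: if a component passes over several strands and returns under
them, then a Dehn arc is parallel to it. For reduced alternating diagrams of
hyperbolic links, parts (a) and (b) suffice and recover the theorem of \cite{SY}.
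\end{remark}

\subsection{A peripheral Dehn arc in a positive diagram}\label{sub.example}

We finish by showing that ``prime homogeneous'' cannot be weakened to ``adequate and
homogeneous'' in Theorem~\ref{thm.main}(a), even for reduced diagrams.

\begin{proposition}
The $(-2,3,7)$-pretzel knot has a reduced positive diagram with a peripheral Dehn
arc.
\end{proposition}

\begin{proof}
This hyperbolic knot is the closure of $\sigma_1\sigma_2^2\sigma_1^2\sigma_2^7$.
Write $\sigma_2^7=\sigma_2\,\sigma_2^3\,\sigma_2^3$. Replace each $\sigma_2^3$ by the
blackboard $2$-parallel of a positive curl, with one more positive crossing inserted
between the two strands on its loop. Draw both curls on the side of the third strand
away from the first. The $2$-parallel of a positive curl is isotopic to
$\sigma_2^2$, so the knot is unchanged. The new diagram is positive. It is reduced,
since any two adjacent Seifert circles are joined by at least two segments.

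Let $R$ and $R'$ be the innermost regions enclosed by the two loops, and put $x_0$
on an edge of $R'$. The Dehn arc through $R$ is homotopic to the loop that descends
through $R$ and rises through $R'$. This loop lies in a ball that meets the knot
only inside a thin unknotted tube, which follows the two curls. The complement of
the tube in the ball has infinite cyclic fundamental group. The curls are on the
same side of the tube, so the loop has linking number zero with it. The loop is
therefore null-homotopic.
\end{proof}

By Corollary~\ref{cor}, all Wirtinger arcs, Wirtinger loops and short arcs of this
diagram are non-peripheral. So an arc-faithful diagram need not give non-peripheral
decompositions once it is cut open.

\end{document}
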